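\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\evac}{evac}

\title{A conserved quantity for Mason's RSK analogue\\
and a short proof of the Azenhas--Emami theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azenhas and Emami showed that Mason's analogue of the Robinson--Schensted--Knuth correspondence sends the biwords supported on a staircase exactly to the pairs of semi-skyline augmented fillings in which the key of one shape is bounded by the key of the reverse of the other. We give a short proof from the rules of the algorithm. Cut each filling by a vertical line and compare, row by row, the number of cells to the right of the cut in the insertion filling with the number to the left of the cut in the recording filling. Once the recorded letters have passed the cut, the largest difference is conserved. This gives both implications at once. The argument applies to every Ferrers shape and yields the known expansion of its Cauchy kernel in Demazure atoms and Demazure characters.
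\end{abstract}

\noindent{\bf Keywords:} semi-skyline augmented filling, RSK correspondence, key tableau, Demazure character, Demazure atom, non-symmetric Cauchy kernel.

\noindent MSC: Primary 05E05. Secondary 05A19, 05E10.

\section{Introduction and statement of results}

This paper gives an elementary proof of the main theorem of Azenhas and Emami \cite[Theorem~3]{AE}. That theorem concerns Mason's analogue $\Phi$ of the Robinson--Schensted--Knuth (RSK) correspondence \cite{M1}, which turns a biword into a pair of semi-skyline augmented fillings (SSAFs). It describes the image of the biwords supported on a staircase or a truncated staircase. We deduce it from the conservation of one integer, read off from the shapes of the two fillings.

\subsection{Non-symmetric Cauchy kernels and restrictions of RSK}

Lascoux \cite{L} expanded the Cauchy kernel of a staircase in Demazure atoms $\widehat\kappa$ and Demazure characters $\kappa$:
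\begin{equation}\label{lascoux}
\prod_{i+j\le n+1}(1-x_iy_j)^{-1}=\sum_{\mu\in\mathbb N^n}\widehat\kappa_\mu(x)\,\kappa_{\omega\mu}(y),
\end{equation}
where $\omega\mu$ is the reverse of $\mu$. The theorem of Azenhas and Emami is a bijective form of \eqref{lascoux}. If $\Phi(w)=(F,G)$, it says that all the biletters $\binom ij$ of $w$ satisfy $i+j\le n+1$ if and only if
\[
\key(\sh(G))\le\key(\omega\sh(F)).
\]
Feigin, Khoroshkin and Makedonskyi \cite{FKM} have since extended \eqref{lascoux} to all Ferrers shapes, using representations of Borel subalgebras.

\subsection{Earlier proofs}

Lascoux worked with double crystal graphs, and Fu and Lascoux \cite{FL} proved \eqref{lascoux} with divided differences. The proof in \cite{AE} treats the two implications separately. One uses a lemma on adding a cell to two comparable keys. The other follows a violated inequality through the algorithm by means of four inductive claims.

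Choi and Kwon \cite{CK} gave a short proof for ordinary RSK. It relies on the bicrystal structure of RSK, on Littelmann's path model, and on the description of Demazure crystals by Lakshmibai--Seshadri paths. Azenhas, Gobet and Lecouvey \cite{AGL} treated truncated staircases with crystals, and Ehrhard \cite{E} constructed a flagged RSK for triangular matrices. Most recently, Lapointe and Pena \cite{LP} characterised right keys as suprema of decreasing subwords and used this to follow the inequalities between keys through ordinary RSK insertion. Pena \cite{P} extended their method to Ferrers and skew Ferrers shapes.

\subsection{Our results}

Fix integers $p$ and $q$. Let $f_r$ count the cells in row $r$ of $F$ that lie in columns $\ge q$, and let $g_r$ count the cells in row $r$ of $G$ that lie in columns $<p$. We show in Proposition~\ref{quadrant} that
\[
D=\max_{r\ge1}\,(f_r-g_r)
\]
is unchanged when $\Phi$ processes a biletter $\binom ij$ with $i<p$. It follows that $D=0$ exactly when $w$ avoids the quadrant $i\ge p$, $j\ge q$. The complement of a staircase is a union of quadrants, and this gives the theorem.

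The proof uses no crystals, Knuth relations, right keys or reverse insertion. Its only input is Mason's theorem that $\Phi$ is well defined, which the statement already presupposes.

The closest earlier argument is that of \cite{AE}. Counts like $f_r$ and $g_r$ occur there, taken relative to the two columns created by the first biletter outside the staircase. What we add is to place the cuts freely and to keep only the largest difference, whose conservation replaces both halves of that proof. Lemmas~\ref{triples} and~\ref{end} are known, and we prove them in full.

Sections~\ref{sec:keys} and~\ref{sec:ssaf} contain the definitions and these two lemmas. The theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:kernels}, which is not needed for that proof, derives the kernel expansions of \cite{AE,FKM,P}.

\section{Weak compositions and key tableaux}\label{sec:keys}

Write $\mathbb N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. For a weak composition $\gamma\in\mathbb N^n$, put $\omega\gamma=(\gamma_n,\dots,\gamma_1)$. The \emph{key tableau} $\key(\gamma)$ has as its $r$th column the set $\{s:\gamma_s\ge r\}$, listed in increasing order.

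If $\delta$ is a rearrangement of $\gamma$, their keys have the same shape and are compared entrywise. Two increasing sequences of equal length satisfy $a_l\le b_l$ for all $l$ if and only if, for every $p$, at least as many $a$'s as $b$'s are less than $p$. (If $a_l>b_l$, take $p=a_l$.) Thus $\key(\gamma)\le\key(\delta)$ if and only if
\begin{equation}\label{count}
\#\{s<p:\gamma_s\ge r\}\ \ge\ \#\{s<p:\delta_s\ge r\}
\qquad\text{for all } p\in[n],\ r\ge1.
\end{equation}

\section{Semi-skyline augmented fillings}\label{sec:ssaf}

\subsection{Definitions and properties}

A filling $F$ of shape $\sh(F)=\gamma\in\mathbb N^n$ has $n$ columns, column $s$ being of height $\gamma_s$. Its entries are $F(r,s)\in[n]$ for $1\le r\le\gamma_s$, with rows numbered from the bottom. It stands on a \emph{basement} $F(0,s)=s$, and we put $F(r,s)=0$ for $r>\gamma_s$.

The filling is an \emph{SSAF} if its columns, basement included, weakly decrease upwards and all its triples are inversion triples \cite{M1}. Written as inequalities, the second condition forbids the following for columns $s<u$:
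\begin{align}
&F(r,s)\le F(r,u)\le F(r-1,s), &&\text{where }\gamma_s\ge\gamma_u\text{ and }1\le r\le\gamma_u;\tag{T1}\label{T1}\\
&F(r+1,u)\le F(r,s)\le F(r,u), &&\text{where }\gamma_s<\gamma_u\text{ and }0\le r\le\gamma_s.\tag{T2}\label{T2}
\end{align}

The following facts go back to Mason \cite[Section~2]{M1}. Part (a) is the triple rule of \cite{HLMW}.

\begin{lem}\label{triples}
Let $F$ be an SSAF of shape $\gamma$.
\begin{enumerate}
\item[(a)] If $s<u$ and $1\le r\le\gamma_u$, then $F(r,s)\le F(r,u)\le F(r-1,s)$ is impossible, whatever the height of column $s$.
\item[(b)] If column $u$ is nonempty, then $F(1,u)=u$, and this is its largest entry.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{T1} we may assume $\gamma_s<\gamma_u$. If $0\le r\le\gamma_s$ and $F(r,s)<F(r,u)$, then \eqref{T2} forces $F(r,s)<F(r+1,u)$, and hence $F(r+1,s)<F(r+1,u)$. Starting from the basement, we obtain $F(r-1,s)<F(r,u)$ for $1\le r\le\gamma_s+1$. For $\gamma_s+1<r\le\gamma_u$ this inequality holds because its left side is $0$.

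(b) Columns decrease upwards, so $s=F(1,u)$ is the largest entry and $s\le u$. If $s<u$, then $F(1,s)\le F(1,u)=F(0,s)$, contrary to (a).
\end{proof}

\subsection{Mason's insertion and RSK analogue}

\noindent{\bf The insertion $j\to F$.} Scan the cells of $F$, basement included, by rows from top to bottom and from left to right in each row. Carry a letter $x$, initially $j$. If at the cell $(r,s)$ one has
\[
F(r+1,s)<x\le F(r,s),
\]
write $x$ in position $(r+1,s)$ and carry the former value $F(r+1,s)$ instead. Stop when the carried letter becomes $0$, that is, when a new cell has been created.

A position is altered only when the scan is at the cell just below it. So each test involves entries of the original filling $F$.

\medskip
\noindent{\bf The map $\Phi$.} Let $w$ be a biword over $[n]$, that is, a sequence of biletters $\binom ij\in[n]^2$ in lexicographic order. Start with $F$ and $G$ empty and read $w$ from right to left, so that the letters $i$ weakly decrease. For each biletter $\binom ij$, replace $F$ by $j\to F$, and let $h$ be the row of the new cell. Then put $i$ on the leftmost column of $G$ that has height $h-1$ and top entry $\ge i$, basement included. The final pair is $\Phi(w)=(F,G)$.

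\medskip
Mason \cite[Theorem~1.1]{M1} proved that these steps can always be carried out, and that $\Phi$ is a bijection from biwords to pairs of SSAFs whose shapes are rearrangements of each other. Each intermediate pair is the image of a suffix of $w$, so it also consists of SSAFs.

The letters recorded before $i$ are all $\ge i$. Together with Lemma~\ref{triples}(b), this puts the recording rule in the following form.
\begin{quote}
(R) If $h=1$, the new cell of $G$ is in column $i$. If $h>1$, it is on the leftmost column of height $h-1$.
\end{quote}

We need one fact about the new cell of $F$. It is noted in \cite[Remark~1]{AE}, and it underlies the Pieri rule in \cite[Section~6]{HLMW}.

\begin{lem}\label{end}
If the insertion $j\to F$ creates the cell $(h,t)$, then no column to the right of column $t$ has height exactly $h$.
\end{lem}

\begin{proof}
Suppose that column $u>t$ has height $h$, and let $z=F(h,u)$. The scan stops at $(h-1,t)$, so it passes $(h,u)$ without stopping. Since the position above $(h,u)$ is empty, the letter carried there exceeds $z$. The carried letter ends as $0$, so at some later cell $(r,s)$ it falls from a value $>z$ to a value $\le z$. At that cell,
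\[
F(r+1,s)\le F(h,u)<F(r,s).
\]
Either $r=h-1$ and $s\le t<u$, or $r=h$ and $s>u$. The first case contradicts Lemma~\ref{triples}(a). In the second case the scan does not stop at $(h,s)$, so $F(h+1,s)\ne0$. Then column $s$ is taller than column $u$, and these two columns form the forbidden pattern \eqref{T2}.
\end{proof}

\section{Main Theorem}\label{sec:main}

Fix $p,q\in[n+1]$. For a pair $(F,G)$ of SSAFs and $r\ge1$, put
\[
f_r=\#\{u\ge q:\sh(F)_u\ge r\},\qquad
g_r=\#\{s<p:\sh(G)_s\ge r\}.
\]
Both sequences are weakly decreasing and eventually zero.

\begin{prop}\label{quadrant}
Let $\Phi(w)=(F,G)$. Then $w$ has no biletter $\binom ij$ with $i\ge p$ and $j\ge q$ if and only if $f_r\le g_r$ for all $r\ge1$.
\end{prop}

\begin{proof}
We follow $D=\max_{r\ge1}(f_r-g_r)\ge0$ through the algorithm.

The biletters with $i\ge p$ are processed first. When they have all been processed, Lemma~\ref{triples}(b) shows that the columns $<p$ of $G$ are empty, so $D=f_1$. By the same lemma, $f_1=0$ if and only if no letter $j\ge q$ has been inserted. At this moment, therefore, $D=0$ exactly when $w$ avoids the quadrant $i\ge p$, $j\ge q$.

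It remains to show that a biletter with $i<p$ leaves $D$ unchanged. It adds one cell to $F$ and one to $G$, in the same row $h$. So only $f_h$ and $g_h$ can change, each by $+1$. If both change, or neither does, $D$ is unchanged. Two cases remain.

\smallskip
\emph{Only $f_h$ grows.} The new cell of $G$ is in a column $\ge p>i$. By (R), $h>1$ and no column $<p$ of $G$ has height $h-1$. Hence $g_h=g_{h-1}$, and both before and after the step
\[
f_h-g_h\le f_{h-1}-g_{h-1}.
\]

\emph{Only $g_h$ grows.} The new cell of $F$ is in a column $<q$. By Lemma~\ref{end}, no column $\ge q$ of $F$ has height $h$. Hence $f_h=f_{h+1}$, and both before and after the step
\[
f_h-g_h\le f_{h+1}-g_{h+1}.
\]

In each case the one term that changes is bounded, before and after, by a term that does not change. So the maximum $D$ is unchanged.
\end{proof}

\begin{thm}[Azenhas--Emami {\cite[Theorem~3]{AE}}]\label{main}
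Let $w$ be a biword over $[n]$ and let $\Phi(w)=(F,G)$. All the biletters $\binom ij$ of $w$ satisfy $i+j\le n+1$ if and only if
\[
\key(\sh(G))\le\key(\omega\sh(F)).
\]
Furthermore, let $k,m\in[n]$. The top row of $w$ has its letters in $[k]$ if and only if the last $n-k$ entries of $\sh(G)$ vanish. The bottom row has its letters in $[m]$ if and only if the last $n-m$ entries of $\sh(F)$ vanish.
\end{thm}

\begin{proof}
The region $i+j>n+1$ is the union of the quadrants $i\ge p$, $j\ge q$ with $p\in[n]$ and $q=n+2-p$. For such $p$ and $q$, reversing $\sh(F)$ gives
\[
f_r=\#\{s<p:(\omega\sh(F))_s\ge r\}.
\]
So, by Proposition~\ref{quadrant}, $w$ avoids the region if and only if \eqref{count} holds with $\gamma=\sh(G)$ and $\delta=\omega\sh(F)$. This is the stated inequality between keys.

Outside the basement, the entries of $G$ and $F$ are the letters of the top and bottom rows of $w$, respectively. By Lemma~\ref{triples}(b), the largest such entry of a nonempty SSAF is the index of its last nonempty column. This gives the remaining assertions.
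\end{proof}

Let $(P,Q)$ be the image of $w$ under ordinary RSK. Mason \cite{M1,M2} showed that the right keys of these tableaux are $K_+(P)=\key(\sh(F))$ and $K_+(Q)=\key(\sh(G))$. Since Sch\"utzenberger's evacuation sends $\key(\gamma)$ to $\key(\omega\gamma)$, we also obtain the tableau form of the theorem.

\begin{cor}
All the biletters of $w$ satisfy $i+j\le n+1$ if and only if $K_+(Q)\le\evac(K_+(P))$.
\end{cor}

\begin{ex}
Take $n=3$, $p=3$, $q=2$ and $w=\left(\begin{smallmatrix}1&2&3\\2&1&2\end{smallmatrix}\right)$. The biletter $\binom32$ lies outside the staircase. The algorithm runs as follows.
\[
\begin{array}{c|cc|cc|c}
(i,j)&\sh(F)&\sh(G)&(f_1,f_2)&(g_1,g_2)&D\\ \hline
(3,2)&(0,1,0)&(0,0,1)&(1,0)&(0,0)&1\\
(2,1)&(0,2,0)&(0,0,2)&(1,1)&(0,0)&1\\
(1,2)&(1,2,0)&(1,0,2)&(1,1)&(1,0)&1
\end{array}
\]
The last two steps are the two cases in the proof of Proposition~\ref{quadrant}. The maximum moves from row $1$ to row $2$ but keeps its value. Accordingly, the second columns of $\key(1,0,2)$ and $\key(0,2,1)$ contain $3$ and $2$, and the inequality between keys fails there.
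\end{ex}

\section{Expansions of Cauchy kernels over Ferrers shapes}\label{sec:kernels}

Let $x^F$ be the product of the variables $x_a$ over the entries $a$ of $F$ outside the basement. We use the formulas of Mason \cite{M2} and of Lascoux and Sch\"utzenberger \cite{LS}, respectively:
\begin{equation}\label{atoms}
\widehat\kappa_\gamma(x)=\sum_{\sh(F)=\gamma}x^F,\qquad
\kappa_\delta=\sum_{\key(\gamma)\le\key(\delta)}\widehat\kappa_\gamma.
\end{equation}
The first sum is over SSAFs and the second is over rearrangements $\gamma$ of $\delta$.

Let $\lambda=\{(i,j):1\le j\le\lambda_i\}\subseteq[n]^2$ be a Ferrers shape, with column lengths $\overline\lambda_1\ge\dots\ge\overline\lambda_n\ge0$. For $\mu\in\mathbb N^n$, define $\mu^\lambda\in\mathbb N^n$ as follows. For $q=n,n-1,\dots,1$ in turn, choose a largest entry not yet chosen among the $\mu_i$ with $i\le\overline\lambda_q$, and let $\mu^\lambda_q$ be its value. If there is none, put $\mu^\lambda_q=0$. Call $\mu$ \emph{admissible} if $\mu^\lambda$ is a rearrangement of $\mu$.

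Up to conventions, the next theorem is due to Feigin, Khoroshkin and Makedonskyi \cite{FKM}, and its bijective form is due to Pena \cite{P}. The recursion in our proof is a counting version of Pena's strictification of columns.

\begin{thm}\label{kernel}
For every Ferrers shape $\lambda\subseteq[n]^2$,
\[
\prod_{(i,j)\in\lambda}(1-x_iy_j)^{-1}
=\sum_{\mu\text{ admissible}}\widehat\kappa_\mu(x)\,\kappa_{\mu^\lambda}(y).
\]
\end{thm}

\begin{proof}
The left side is the sum of $x^Gy^F$ over the pairs $(F,G)=\Phi(w)$ with $w$ supported on $\lambda$. Put $\mu=\sh(G)$ and $\beta=\sh(F)$, and write
\[
N_r(\gamma,q)=\#\{u\ge q:\gamma_u\ge r\},\qquad
M_r(q)=\#\{i\le\overline\lambda_q:\mu_i\ge r\}.
\]
The complement of $\lambda$ is the union of the quadrants $i\ge\overline\lambda_q+1$, $j\ge q$, for $q\in[n]$. By Proposition~\ref{quadrant}, $w$ is supported on $\lambda$ if and only if
\begin{equation}\label{ferrers}
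N_r(\beta,q)\le M_r(q)\qquad\text{for all }q\in[n],\ r\ge1.
\end{equation}

In the construction of $\mu^\lambda$, the entries chosen before step $q$ have indices $\le\overline\lambda_q$. So $\mu^\lambda_q\ge r$ exactly when $N_r(\mu^\lambda,q+1)<M_r(q)$, and
\[
N_r(\mu^\lambda,q)=\min\{N_r(\mu^\lambda,q+1)+1,\ M_r(q)\}.
\]
Also $N_r(\beta,q)\le N_r(\beta,q+1)+1$. By downward induction on $q$, condition \eqref{ferrers} is therefore equivalent to $N_r(\beta,q)\le N_r(\mu^\lambda,q)$ for all $q$ and $r$.

Since $\beta$ is a rearrangement of $\mu$, the case $q=r=1$ says that every nonzero entry of $\mu$ is chosen, that is, $\mu$ is admissible. For admissible $\mu$, the inequalities say that $\key(\beta)\le\key(\mu^\lambda)$, by \eqref{count}. Now sum over $F$ and $G$ using \eqref{atoms}.
\end{proof}

For the staircase, $\mu^\lambda=\omega\mu$, and we recover \eqref{lascoux}.

For the truncated staircase $\lambda=(m^{n-m+1},m-1,\dots,n-k+1)$ with $k\le m\le n$ and $k+m\ge n+1$, we have $\overline\lambda_q=\min\{k,n+1-q\}$ for $q\le m$, and $\overline\lambda_q=0$ for $q>m$. The steps $q=m,\dots,m-k+1$ use up $\mu_1,\dots,\mu_k$. Hence $\mu$ is admissible exactly when $\mu_i=0$ for all $i>k$, and then
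\[
\mu^\lambda=(0^{m-k},\alpha_1,\dots,\alpha_k,0^{n-m}).
\]
Here $\alpha_i$ is the largest of the first $\min\{i,n-m+1\}$ entries of $\mu$ that remain once $\alpha_k,\dots,\alpha_{i+1}$ have been removed. This is the explicit expansion in \cite[Theorem~6]{AE}. The case $m\le k$ follows by transposing $\lambda$ and exchanging $x$ with $y$.

\end{document}
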